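\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Eqref}[1]{Eq.~(\ref{#1})}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Fopt}{F_{\rm opt}}

\begin{document}

\title{Optimal information transport in the presence of decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider moving an electron across $L$ bonds of a rail of quantum dots that is dephased by quantum point contacts. Kamleitner, Cresser and Twamley calculated the loss of one protocol, adiabatic passage, to first order in the noise. We bound the fidelity of every protocol, of any duration, to all orders. For tunneling amplitudes at most $\Omega$ and nearest-neighbor dephasing rate $\Gamma$, the relevant length is $\ell=8\Omega/(\pi\Gamma)$. On short rails the least possible loss is $L/\ell$ to leading order, and successive swaps attain it. On long rails the optimal fidelity falls as $1/L$. If the dots have enough levels, an explicit pulse sequence comes arbitrarily close to $1/(1+L/\ell)$, and for weak noise its tail $\ell/L$ is optimal, including the constant. The visibility of a spatial superposition decays exponentially in $L$ under any control, and we find the exact exponent for local measurements. All upper bounds, and the $1/L$ law, persist when the dots also couple to two-level systems.
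\end{abstract}
\maketitle

\section{Introduction}

A solid-state quantum processor has to move its carriers of information between distant places, and the environment watches them on the way. A much studied method for an electron on a rail of quantum dots (QDs) is coherent tunneling by adiabatic passage (CTAP) \cite{Greentree,review}. Dephasing in its three-level optical counterpart was treated in \cite{Ivanov}. Kamleitner, Cresser and Twamley \cite{KCT} exposed a long rail to non-local measurements by quantum point contacts (QPCs) and to two-level systems (TLSs). They derived the CTAP loss in the adiabatic approximation and to first order in the measurements, and concluded that populations are transported robustly while spatial superpositions are fragile. Later work refined the detector and the fluctuators \cite{Rech,Vogt}, compared CTAP with successive swaps \cite{Ferraro}, and optimized adiabatic schedules and pulse shapes \cite{Avron,Dimitrov}. Bounds valid for all controls are known for two or three relaxing spins \cite{Khaneja,Stefanatos} and for chains whose intermediate states decay \cite{Yuan}. Numerical certificates can be computed at a fixed system size and duration \cite{Naceur}, and dissipation is known to restrict light cones and diffusivities \cite{Descamps,Han}. To our knowledge, none of these results gives the best fidelity over a prescribed distance under pure dephasing. The difficulty is that the electron is never lost, so a patient controller can try to recover population that has fallen behind.

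Here we address this question for the noise model of \cite{KCT}. Tunneling amplitudes are bounded by $\Omega$, while pulse shapes, detunings and the duration are unrestricted. Let $\Gamma$ be the dephasing rate between neighboring dots, let $\bar\Gamma$ be its saturation value at large separation, and put
\begin{equation}
\ell=\frac{8\Omega}{\pi\Gamma}.
\end{equation}
We write $\Fopt$ for the supremum of the probability of arriving in a prescribed state $L$ dots away. Our first result is
\begin{equation}
\frac{L/\ell}{1+2L/\ell+L\bar\Gamma/\Omega}\;\le\;1-\Fopt\;\le\;\frac{L}{\ell}. \label{R1}
\end{equation}
This determines the optimum in the high-fidelity regime $L\bar\Gamma\ll\Omega$, for every QPC geometry.

Our main result concerns long rails. For every $\delta>0$ there is a constant $C$, depending only on $\delta$ and on the shape of the QPC sensitivity profile, such that
\begin{equation}
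\frac1{\Fopt}\;\ge\;\frac{L}{(1+\delta)\ell+C}-C. \label{R2}
\end{equation}
Both results hold for any number of levels per dot. Conversely, we show that
\begin{equation}
\Fopt\ge\frac1{1+L}\quad\text{(one level per dot)},\qquad
\Fopt\ge\frac1{1+L/\ell}\quad\text{(number of levels unrestricted)}. \label{R3}
\end{equation}
The optimal fidelity therefore decays as $1/L$ in both settings, like the conductance of a wire. In the second setting $L\Fopt/\ell\to1$ when first $L\to\infty$ and then $\Gamma/\Omega\to0$. A spatial superposition behaves differently: it decays exponentially in $L$ under every protocol. The contrast observed in \cite{KCT} thus has a precise form that does not depend on the use of CTAP.

The closest precedent for \Eqref{R2} is classical. If a unit of liquid is spread over a graph by averaging across edges, at most $1/(L+1)$ of it can reach a vertex at distance $L$ \cite{Haggstrom,Gollin}. From Gollin \emph{et al.} \cite{Gollin} we borrow the idea of bounding the content of all sets of sites at once by one minus a product over the set. The picture of a set that randomly gains and loses elements comes from the evolving sets of Morris and Peres \cite{MP}. In the quantum problem sets become subspaces, and coherent motion transports population without any averaging. The ingredient that handles this is a sharp inequality between the speed of a subspace and its spatial coherence.

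Section \ref{model} sets up the two noise sources. Section \ref{transport} constructs the protocols, derives the bounds, and then treats superpositions and TLSs. Section \ref{conclusion} discusses the results and what they leave open.

\section{Model\label{model}}

\subsection{Measurements}

The dots are labeled by a finite interval of integers containing $0,\dots,L$. Let $\Pi_k$ project on the states of the electron in dot $k$, with $\Pi_k=0$ outside the rail. In \cite{KCT} each dot has one level. We allow any finite number of levels, which the QPCs do not distinguish. We write $X_{kl}=\Pi_kX\Pi_l$, and identify a function of position $y_k$ with the operator $y=\sum_ky_k\Pi_k$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

For an infinite row of QPCs, the master equation of \cite{KCT} is
\begin{equation}
\dot\rho=-i[H(t),\rho]+\DD\rho,\qquad
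\DD\rho=-\frac12\sum_{j\in\mathbb Z}[A_j,[A_j,\rho]],\qquad
A_j=\sum_kf_{k-j}\Pi_k, \label{master}
\end{equation}
with
\begin{equation}
f_n=\sqrt{R_0}\left[1-\left(1-\frac{\alpha}{\sqrt{a^2+n^2d^2}}\right)^{1/2}\right].
\end{equation}
Here $R_0$ is the detection rate per QPC, $d$ is the dot spacing, $a$ is the distance between the two rows, and $\alpha\le a$ sets the sensitivity. We have removed a multiple of the identity from each Lindblad operator, which leaves $\DD$ unchanged.

We use only that $f$ is nonzero, even, nonnegative and nonincreasing in $|n|$, and that
\begin{equation}
f_n\le \frac{b}{1+|n|} \label{tail}
\end{equation}
for some $b$. The constant in \Eqref{R2} depends on $f$ only through $b^2/\Gamma$. Local measurements are the case $f_n=0$ for $n\ne0$.

\Eqref{master} gives $(\DD\rho)_{kl}=-T_{kl}\rho_{kl}$, where
\begin{equation}
T_{kl}=\frac12\sum_j(f_{k-j}-f_{l-j})^2=\bar\Gamma-\sum_jf_{k-j}f_{l-j},\qquad \bar\Gamma=\sum_nf_n^2\le3b^2 .
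\end{equation}
The profile $f$ is a positive combination of indicator functions of centered intervals, and the overlap of two such intervals cannot grow as they are moved apart. Hence
\begin{equation}
0<\Gamma:=T_{01}\le T_{kl}\le\bar\Gamma\qquad(k\ne l).
\end{equation}
The upper limit is the saturation found in \cite{KCT}.

We will need the action of $\DD$ on an orthogonal projector $P$ of any rank. With $Q=1-P$,
\[
Q(\DD P)Q=\sum_jQA_jPA_jQ,\qquad P(\DD P)P=-\sum_jPA_jQA_jP .
\]
Diagonalizing each summand, we obtain
\begin{equation}
\DD P=\Theta+\sum_vs_v\gamma_v\ket v\bra v,\qquad \gamma_v>0 . \label{split}
\end{equation}
Each unit vector $v$ comes from one QPC $j_v$. It lies in the range of $Q$, with $s_v=1$, or in the range of $P$, with $s_v=-1$. In either case $P+s_v\ket v\bra v$ is again a projector. The remainder satisfies $P\Theta P=Q\Theta Q=0$, so it is tangent to the manifold of projectors. Dephasing thus rotates a subspace, adds vectors to it and removes vectors from it.

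Put $w_{kl}=\|P_{kl}\|_2^2$ and $\av y_v=\bra vy\ket v$. Since $QA_jPA_jQ+PA_jQA_jP=[A_j,P]^\dagger[A_j,P]$, every function of position obeys
\begin{equation}
\sum_{v:\,j_v=j}\gamma_v\av y_v=\sum_{k,l}y_k\,(f_{k-j}-f_{l-j})^2\,w_{kl}. \label{moments}
\end{equation}
Additions and removals have the same total rate, $\sum_j\|QA_jP\|_2^2=\sum_{k,l}T_{kl}w_{kl}$.

\subsection{Coupling to TLSs\label{tlsmodel}}

The second noise source of \cite{KCT} is $H_{\rm int}=\sum_k\chi_k\Pi_k\otimes\sigma_{z,k}$. The TLSs have no other dynamics and are initially uncorrelated with the electron. Every $\sigma_{z,k}$ is conserved. The reduced state of the electron is therefore a mixture of solutions of \Eqref{master} with additional static detunings $\pm\chi_k$. We set $\chi_k=0$ until section \ref{tls}.

\section{Optimal transport\label{transport}}

A protocol is a piecewise continuous Hamiltonian on a finite time interval $[0,t_f]$, with
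\begin{equation}
H_{kl}=0\quad\text{for }|k-l|>1,\qquad \|H_{k,k+1}\|\le\Omega . \label{controls}
\end{equation}
The blocks $H_{kk}$ and the duration $t_f$ are arbitrary. As in \cite{KCT}, there is no feedback from the QPC signals. The electron starts in a pure state $\ket0$ of dot $0$. The fidelity is $F=\bra L\rho(t_f)\ket L$, where $\ket L$ is a prescribed pure state of dot $L$. Bond $j$ joins dots $j$ and $j+1$.

\subsection{Pulse sequences\label{pulses}}

First switch on all bonds between $0$ and $L$, using one level per dot, and wait. The purity obeys $\frac{\dd}{\dd t}\Tr\rho^2=-2\sum_{k,l}T_{kl}|\rho_{kl}|^2$. By LaSalle's invariance principle, the state approaches a set of trajectories that stay diagonal. Staying diagonal requires $\Omega(\rho_{kk}-\rho_{k+1,k+1})=0$ on every bond. Thus $F\to1/(L+1)$, whatever static detunings are present. This is the first part of \Eqref{R3}. If $\ell\le1$, it implies the second part as well, and the right inequality of \Eqref{R1} is trivial. We therefore take $\ell>1$ in the rest of this subsection.

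Now couple one level of a dot resonantly to one level of its neighbor, with amplitude $\Omega$. Starting from a diagonal state, their population difference obeys $\ddot z+\Gamma\dot z+4\Omega^2z=0$ with $\dot z(0)=0$. Stop at time $\pi/\omega$, where $\omega=(4\Omega^2-\Gamma^2/4)^{1/2}$. The state is then diagonal again, and $z$ has been multiplied by $-e^{-\pi\Gamma/2\omega}$. The pulse acts on the two populations as
\begin{equation}
(p,p')\mapsto\left(\frac{p'+rp}{1+r},\frac{p+rp'}{1+r}\right),\qquad r=\tanh\frac{\pi\Gamma}{4\omega}\le\frac1\ell . \label{swap}
\end{equation}
With $y=\Gamma/4\Omega$, the last inequality reads $\frac\pi2y(1-y^2)^{-1/2}\le\operatorname{artanh}\frac{\pi y}{2}$. It holds term by term in the power series, because $\binom{2n}{n}4^{-n}\le(\pi/2)^{2n}/(2n+1)$.

Applying one such swap to each bond gives $F=(1+r)^{-L}\ge1-L/\ell$. This proves the right inequality of \Eqref{R1}.

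That fidelity decays exponentially, because each swap abandons some population. With $n$ levels per dot, labeled $0,\dots,n-1$, the remainder can be collected and carried along. Treat the bonds $k=0,\dots,L-1$ in turn. On bond $k$, for each $i'=0,1,\dots,n-1$, swap level $i'$ of dot $k+1$ successively with the levels $i=n-1,n-2,\dots,0$ of dot $k$.

To evaluate this sequence put $u_k=1/(1+kr)$ and $\bar u_k=1-u_k$. Since $u_k=u_{k+1}+ru_ku_{k+1}$, \Eqref{swap} maps
\begin{equation}
c\,(u_k,\ \bar u_ku_{k+1})\;\mapsto\;c\,(u_k\bar u_{k+1},\ u_{k+1}) \label{exchange}
\end{equation}
for any $c$. Suppose that level $i$ of dot $k$ holds $u_k\bar u_k^{\,i}$, as is true initially for $k=0$. Add a fictitious population $\bar u_k^{\,n}u_{k+1}\bar u_{k+1}^{\,i'}$ to each level $i'$ of the empty dot $k+1$. By induction, pulse $(i,i')$ is then exactly \Eqref{exchange} with $c=\bar u_k^{\,i}\bar u_{k+1}^{\,i'}$. At the end, level $i'$ holds $u_{k+1}\bar u_{k+1}^{\,i'}$, as required for the next bond.

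The fictitious population totals at most $L\bar u_L^{\,n}$. The pulses are linear stochastic maps, so removing it lowers the final population of level $0$ by no more than this amount:
\begin{equation}
F\ge\frac1{1+Lr}-L\left(\frac{Lr}{1+Lr}\right)^{n}. \label{collect}
\end{equation}
Letting $n\to\infty$ completes the proof of \Eqref{R3}.

\subsection{Short rails\label{short}}

We next prove the left inequality of \Eqref{R1}. Its left side is less than $1/2$, so we may assume $F>1/2$. The evolution is positive and preserves the identity. Hence the largest eigenvalue $\lambda(t)$ of $\rho(t)$ cannot increase, and $\lambda\ge F$ throughout. All other eigenvalues are at most $1-\lambda$.

Let $\psi$ be the leading eigenvector, and define
\[
p_k=\|\Pi_k\psi\|^2,\qquad N_j=\sum_{k>j}p_k,\qquad \beta=\sum_{k\ne l}p_kp_l .
\]
\Eqref{split} with $P=\ket\psi\bra\psi$ gives
\begin{equation}
-\dot\lambda=-\Tr\rho\,\DD P\ge(2\lambda-1)\sum_{k,l}T_{kl}p_kp_l\ge(2\lambda-1)\Gamma\beta . \label{lambda}
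\end{equation}
Up to a phase, the eigenvector evolves as $\dot\psi=-iH\psi+\xi$, where $\xi=(\lambda-\rho)^{-1}Q(\DD\rho)\psi$. The vector $\xi$ is orthogonal to $\psi$, and $\|\xi\|\le\bar\Gamma/(2\lambda-1)$. Therefore
\[
|\dot N_j|\le2\Omega\sqrt{p_jp_{j+1}}+2\sqrt{N_j(1-N_j)}\,\|\xi\| .
\]

We measure the progress of the transport by
\begin{equation}
\Phi=\sum_{j=0}^{L-1}g(N_j),\qquad g(x)=\frac8\pi\int_0^x\sqrt{y(1-y)}\,\dd y ,
\end{equation}
so that $g(1)=1$. The arithmetic--geometric mean inequality gives
\[
\sum_j2\sqrt{N_j(1-N_j)p_jp_{j+1}}\le\sum_j\left[p_jN_j+(1-N_j)p_{j+1}\right]\le\beta .
\]
Also $2N_j(1-N_j)\le\beta$ for each $j$. Together with \Eqref{lambda}, these yield
\begin{equation}
\dot\Phi\le\frac8\pi\left(\Omega+L\|\xi\|\right)\beta\le\ell\left(1+\frac{L\bar\Gamma}{\Omega}\right)\frac{-\dot\lambda}{(2\lambda-1)^2}. \label{progress}
\end{equation}

Continue the evolution with $H=0$ after $t_f$. This keeps $F$ fixed and makes $\rho$ block diagonal in the limit. Since $F>1/2$, the vector $\psi$ ends in dot $L$, and $\Phi$ runs from $0$ to $L$. Integrating \Eqref{progress}, we find
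\[
L\le\ell\left(1+\frac{L\bar\Gamma}{\Omega}\right)\frac{1-F}{2F-1},
\]
which rearranges to the left inequality of \Eqref{R1}.

As an example, take the eleven-dot rail of \cite{KCT}, with local measurements, $R_0=\Omega=1$ and $\alpha=0.04a$. Then $\Gamma=\bar\Gamma=(1-\sqrt{0.96})^2$, and \Eqref{R1} places the optimal loss between $1.59\times10^{-3}$ and $1.61\times10^{-3}$. The CTAP loss reported there is about $11\times10^{-3}$.

Reshaping the pulses cannot close this gap as long as the transport stays dark. For a protocol that is perfect without noise, the first-order loss is $\int\sum_{k,l}T_{kl}p_kp_l\,\dd t\ge\Gamma\int\beta\,\dd t$, taken along the noiseless trajectory. Suppose that the odd dots, on which the CTAP dark state vanishes, never hold more than $p_{\rm odd}$ in total. Then $\sum_j\sqrt{p_jp_{j+1}}\le2\sqrt{p_{\rm odd}}$. Replacing $g$ by $3x^2-2x^3$ gives $\dot\Phi\le12\Omega\sqrt{p_{\rm odd}}\,\beta$. The first-order loss is thus at least $\Gamma L/(12\Omega\sqrt{p_{\rm odd}})$, which exceeds the optimum by an unbounded factor as $p_{\rm odd}\to0$.

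\subsection{Speed and spatial coherence\label{speed}}

On a long rail the state becomes highly mixed, and following one eigenvector is no longer enough. We need a version of \Eqref{progress} for subspaces of any dimension. It must keep the constant $8/\pi$. It must also be local, so that the correction proportional to $L\bar\Gamma$ does not appear.

In this subsection a dot over a symbol denotes the derivative under $\dot E=-i[H,E]$, with $H$ obeying \Eqref{controls}. For $0\le E\le1$ define
\[
N_j(E)=\sum_{k>j}\Tr E_{kk},\qquad \beta_k(E)=\Tr\left(E_{kk}-E_{kk}^2\right).
\]
The function $\beta_k$ is concave, and for a projector it equals $\sum_{l\ne k}w_{kl}$.

By a \emph{word across bond $j$} we mean a trace $\Tr(B_1PB_2P\cdots B_nP)$ with the following properties. Each $B_i$ is a function of position with $\|B_i\|\le1$, supported in $|k-j|\le M$ and on one side of the bond. Both sides occur among the $B_i$. Such a word vanishes when $P$ is block diagonal.

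We show that for every $\delta>0$ there are real-valued linear combinations $Y_j(P)$ of words across bond $j$ such that
\begin{equation}
\sum_j\theta_j\,|\dot N_j+\dot Y_j|\le\left(\frac8\pi+\delta\right)\Omega\sum_k\theta_k^*\beta_k,\qquad \theta^*_k=\max_{|j-k|\le M}\theta_j , \label{local}
\end{equation}
for all projectors $P$ and all weights $\theta_j\ge0$. The range $M$, the lengths of the words, and the sum of the moduli of the coefficients in each $Y_j$ are bounded in terms of $\delta$ alone. The construction takes three steps.

\emph{Step one: a single bond.} Fix $\kappa>8/\pi$. Choose an odd polynomial $G$ with $G(1)=1$ and $0\le G'(z)\le\frac\kappa2\sqrt{1-z^2}$ on $[-1,1]$. For instance, take $G'$ proportional to $1-z^2$ times a sufficiently long Taylor polynomial of $(1-z^2)^{-1/2}$.

Let $Z_j=\sum_{k>j}\Pi_k-\sum_{k\le j}\Pi_k$. The commutator $[H,Z_j]$ involves only bond $j$. If $K=XBX'$ is Hermitian, the Cauchy--Schwarz inequality therefore gives
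\begin{equation}
\left|\Tr\, i[H,Z_j]K\right|\le4\Omega\|K_{j,j+1}\|_1\le2\Omega\|B\|\left(\Tr\Pi_jXX^\dagger+\Tr\Pi_{j+1}X'^\dagger X'\right). \label{CS}
\end{equation}
With $z=E^{1/2}Z_jE^{1/2}$, the derivative of $\Tr G(EZ_j)$ is $\Tr i[H,Z_j]K$ for $K=E^{1/2}G'(z)E^{1/2}$. We can take $X=E^{1/2}\sqrt{1+z}$, $X'=\sqrt{1-z}\,E^{1/2}$ and $\|B\|\le\kappa/2$. Hence
\begin{equation}
\left|\frac{\dd}{\dd t}\,\frac12\Tr G(EZ_j)\right|\le\frac{\kappa\Omega}2\left[\Tr\Pi_j(E+EZ_jE)+\Tr\Pi_{j+1}(E-EZ_jE)\right]. \label{cut}
\end{equation}
Both traces on the right are nonnegative. Since $Z_k-Z_{k-1}=-2\Pi_k$, the two traces assigned to dot $k$ by its two bonds add up to $2\beta_k(E)$.

\emph{Step two: recovering the charge.} Fix a small $\tau>0$. Let $q_*(x)$ equal $0$ on $[0,\tau]$ and $1$ on $[1-\tau,1]$, and be linear in between. There are polynomials $q_1,\dots,q_n$ mapping $[0,1]$ into itself, with $q_i(0)=0$, such that on $[0,1]$
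\begin{equation}
\Big|\frac1n\sum_iq_i(x)-q_*(x)\Big|\le\tau x(1-x),\qquad \Big|\frac1n\sum_iG(q_i(x))-q_*(x)\Big|\le\tau x(1-x). \label{steps}
\end{equation}
To see this, cut $[\tau,1-\tau]$ into $n$ equal pieces. Let $q_i$ first be a smooth step that rises from $0$ to $1$ on the $i$th piece. Both averages then differ from $q_*$ by at most $1/n$, and only on $[\tau,1-\tau]$. For large $n$ this gives \Eqref{steps} with half the stated error. Now replace each $q_i$ by a Bernstein polynomial of high degree. These preserve the range and the endpoint values and converge in $C^1$, so the additional error is an arbitrarily small multiple of $x(1-x)$.

With $E_i=q_i(E)$, define
\[
\Psi(E,Z)=\frac1{2n}\sum_i\left[\Tr G(E_iZ)-\Tr ZG(E_i)\right].
\]
Because $G$ is odd, $\Psi$ vanishes whenever $Z^2=1$ and $Z$ commutes with $E$. Writing $\Delta(x)=x-\frac1n\sum_iG(q_i(x))$, we have
\[
N_j+\Psi(E,Z_j)=\frac1{2n}\sum_i\Tr G(E_iZ_j)+\frac12\Tr Z_j\Delta(E)+\frac12\Tr E .
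\]
Apply \Eqref{cut} to each $E_i$, and \Eqref{CS} to $\Delta(E)$ with $X=X'=|\Delta(E)|^{1/2}$. This gives
\begin{equation}
|\dot N_j+\dot\Psi(E,Z_j)|\le\Omega\,(e_j^++e_{j+1}^-) \label{mixed}
\end{equation}
with numbers $e_k^\pm\ge0$. By concavity they satisfy
\[
e_k^++e_k^-\le\kappa\,\beta_k\Big(\frac1n\sum_iE_i\Big)+2\Tr\Pi_k|\Delta(E)| .
\]

We evaluate the right side in an eigenbasis of $E_{kk}$. For one basis vector, let $\av\cdot$ denote the average over the spectral distribution of $E$ in that vector, and put $p=\av x$. Then $\av{x(1-x)}\le p(1-p)$, and the numbers $p(1-p)$ sum to $\beta_k(E)$. Dropping off-diagonal elements within dot $k$ can only increase $\beta_k$. Set $\zeta(x)=x-q_*(x)$. Using $\kappa>2$ and \Eqref{steps}, we see that the basis vector contributes at most $\kappa$ times
\begin{align*}
&(p-\av\zeta)(1-p+\av\zeta)+\av{|\zeta|}+2\tau p(1-p)\\
&\qquad\le(1+2\tau)p(1-p)+2p\av{\zeta_+}+2(1-p)\av{\zeta_-}.
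\end{align*}
Here $\zeta_\pm$ are the positive and negative parts of $\zeta$. The function $\zeta$ has the sign of $1-2x$ and modulus at most $\tau$. Thus $\zeta_+\le2\tau(1-x)$ and $\zeta_-\le2\tau x$, and we conclude that
\begin{equation}
e_k^++e_k^-\le\kappa(1+10\tau)\,\beta_k(E). \label{budget}
\end{equation}

\emph{Step three: localization.} Put $\Pi^\pm=(1\pm Z_j)/2$, and expand $\Psi(E,Z_j)$ in the traces $\Tr(\Pi^{\sigma_1}E\,\Pi^{\sigma_2}E\cdots)$. Let $n_0$ be their greatest length. Traces with all signs equal have coefficient zero, because $\Psi(x,\pm1)=0$ for scalars $x$.

For integers $s\ge1$ and $c$, let $W$ be the function of position that equals $1$ for $|k-c|\le2s$, equals $0$ for $|k-c|\ge3s$, and is linear on the two ramps in between. Set $E=W^{1/2}PW^{1/2}$. For the $2s$ bonds with $c-s\le j<c+s$, the function $\Psi(E,Z_j)$ is a combination of words across bond $j$, with $B_i=W\Pi^{\sigma_i}$ and range $4s$.

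Differentiating a word under $\dot P=-i[H,P]$ replaces one factor $W\Pi^\sigma$ by $i[H,W\Pi^\sigma]$. This commutator has a part on bond $j$ and a part on the ramp on side $\sigma$. The parts on bond $j$, where $W=1$, reproduce the derivative in \Eqref{mixed}. On the flat part of the window, $\dot N_j$ and $\beta_k$ have the same values for $E$ as for $P$.

The ramp part has norm at most $2\Omega/s$. In a word containing it, one chain of factors leads from the ramp to the opposite side of bond $j$, and a second chain leads back. Let $\Lambda_i$ project on the dots with $\sigma(k-c)\ge2s-is/n_0$. The ramp lies inside $\Lambda_0$, and the opposite side lies outside $\Lambda_{n_0}$. Split a chain according to the first $i$ for which its $i$th factor $P$, counted from the ramp, leads out of $\Lambda_i$. This gives at most $n_0$ products of contractions, each containing a factor $\Lambda_{i-1}P(1-\Lambda_i)$ restricted to the window. That factor connects only dots with $s/n_0<|k-l|\le6s$. Estimating both chains in the Hilbert--Schmidt norm, we bound the ramp term by
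\[
\frac{2\Omega n_0^2}{s}\sum_{|k-c|\le3s}\beta_k^{(s)},\qquad \beta^{(s)}_k=\sum_{l:\ s/n_0<|k-l|\le6s}w_{kl}.
\]

Let $Y_j^{(s)}$ be the average of $\Psi(E,Z_j)$ over the $2s$ admissible centers $c$. The $2s$ bonds of one window touch $2s+1$ dots. For $M\ge4s$, Eqs.~(\ref{mixed}) and (\ref{budget}) therefore give
\[
\sum_j\theta_j|\dot N_j+\dot Y_j^{(s)}|\le\Omega\sum_k\theta_k^*\left[\kappa(1+10\tau)\Big(1+\frac1{2s}\Big)\beta_k+C_\Psi\beta_k^{(s)}\right],
\]
where $C_\Psi$ depends only on $\Psi$.

Finally, let $Y_j$ be the average of $Y_j^{(s)}$ over the scales $s=(6n_0)^i$, $i=1,\dots,n_1$. The distance ranges of different scales are disjoint, so $\sum_s\beta^{(s)}_k\le\beta_k$. The averaged bracket is at most $[\kappa(1+10\tau)(1+1/n_1)+C_\Psi/n_1]\beta_k$. Choose $\kappa$ close to $8/\pi$ and $\tau$ small, and then $n_1$ large. This proves \Eqref{local}.

\subsection{Long rails\label{long}}

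We now prove \Eqref{R2}. Fix $0<\delta\le1/10$, and put $\eta=\delta^2$ and $h=\ln(1/\delta)$. Below, $C$ denotes constants depending only on $\delta$ and $b^2/\Gamma$. We use a parameter $\epsilon\le\epsilon_0$, where $\epsilon_0$ is sufficiently small in terms of the same two quantities.

The aim is to show that, at all times and for all projectors $P$,
\begin{equation}
(1-\delta)\Tr P\rho(t)\le1-e^{-U(P)} \label{invariant}
\end{equation}
for a function $U$ that is small when $P$ describes one state far from the origin.

\emph{The function $U$.} Let $\mu(x)$ solve $\mu'=-\epsilon\min(\mu,\eta)^2$ with $\mu(0)=h$, and set
\[
\mu_k=\mu(|k|),\qquad m_k=\min(\mu_k,\eta),\qquad \nu_j=\mu_{j+1}-\mu_j .
\]
The function $\mu$ decreases linearly until it reaches $\eta$, after which $1/\mu$ grows with slope $\epsilon$. Consequently
\begin{equation}
\frac1{\mu_L}\ge\epsilon L-\frac h{\eta^2},\qquad |m_j-m_k|\le\epsilon|j-k|\,m_jm_k,\qquad\sum_jm_j^2\le1+\frac{2h}\epsilon . \label{profile}
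\end{equation}
For small $\epsilon_0$ we also have $|\nu_j|\le(1+\delta)\epsilon m_k^2$ whenever $|j-k|\le M$. Combining \Eqref{profile} with \Eqref{tail} gives
\begin{equation}
\sum_jf_{k-j}^2(m_j-m_k)^2\le b^2\epsilon^2m_k^2\sum_jm_j^2\le C\Gamma\epsilon\,m_k^2 . \label{slow}
\end{equation}

With the $Y_j$ of section \ref{speed}, define
\begin{equation}
U(P)=\Tr\mu P+\sum_j\nu_jY_j(P)+\frac1\delta D'(P),\qquad D'=\frac12\sum_{|k-l|\ge2}(m_k-m_l)^2w_{kl}. \label{U}
\end{equation}
The last term controls coherence between regions where $m$ is very different. For block-diagonal $P$ only the first term remains, and $e^{-U}$ is then a product over occupied levels, as in \cite{Gollin}. All estimates will be expressed through
\[
S=\sum_km_k^2\beta_k(P),
\]
which vanishes exactly when $P$ is block diagonal.

We regard $U$ as a polynomial on Hermitian matrices, and write $\dd U(X)$ for its derivative at $P$ in the direction $X$. In the notation of \Eqref{split}, set
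\begin{align*}
\Delta_vU&=U(P+s_v\ket v\bra v)-U(P),\\
\GG U&=\dd U(\Theta)+\sum_v\gamma_v\Delta_vU=\dd U(\DD P)+\sum_v\gamma_v\left[\Delta_vU-s_v\,\dd U(\ket v\bra v)\right],
\end{align*}
and let $\phi(y)=e^{-y}-1+y$. We will establish two estimates:
\begin{align}
|\dd U(i[H,P])|&\le(1+5\delta)\,\epsilon\ell\,\Gamma S, \label{ham}\\
\sum_v\gamma_v\phi(\Delta_vU)-\GG U&\ge(1-7\delta)\,\Gamma S. \label{dis}
\end{align}

\emph{The Hamiltonian estimate.} The first two terms of $U$ change at the rate $\sum_j\nu_j(\dot N_j+\dot Y_j)$. By \Eqref{local}, its modulus is at most $(8/\pi+\delta)(1+\delta)\epsilon\Omega S$.

The blocks $H_{kk}$ do not change any $w_{kl}$. For $l\ne j,j+1$, bond $j$ conserves $w_{jl}+w_{j+1,l}$, and it changes $w_{jl}$ at a rate at most $\Omega(w_{jl}+w_{j+1,l})$. By \Eqref{profile}, the weights of these two pairs in $D'$ differ by at most $4\eta\epsilon\min(m_j,m_{j+1})^2$. Pairs inside the bond have weight zero. Summing over $j$ and $l$ gives $|\dot D'|\le8\eta\epsilon\Omega S$.

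The total is at most $(8/\pi+12\delta)\epsilon\Omega S$. Since $\Omega=\pi\Gamma\ell/8$, this implies \Eqref{ham}.

\emph{The dissipative estimate.} Restore the neighboring pairs to $D'$ and write $U=\Tr\mu P+D/\delta+Y$, where
\[
D=\frac12\sum_{k,l}(m_k-m_l)^2w_{kl},\qquad Y=\sum_j\left[\nu_jY_j-\frac1\delta(m_{j+1}-m_j)^2w_{j,j+1}\right].
\]
The term $\Tr\mu P$ does not contribute to $\GG U$, since it is linear and $\DD\mu=0$.

The $j$th summand of $Y$ consists of words across bond $j$, with coefficients of total modulus at most $C\epsilon m_j^2$. Replacing one factor $P$ of a word by $\ket v\bra v$, while the others are contractions, gives at most $\sum_{|k-j|\le M}\|\Pi_kv\|^2$. Hence both $|\Delta_vY|$ and $|\dd Y(\ket v\bra v)|$ are at most $C\epsilon\av{m^2}_v$. By \Eqref{moments}, $\sum_v\gamma_v\av{m^2}_v\le2\bar\Gamma S$.

Next replace one factor $P$ by $\DD P$. A word crosses its bond at least twice, so one of the remaining factors still crosses it. Estimating these two factors in the Hilbert--Schmidt norm gives at most $\bar\Gamma\sum_{|k-j|\le M}\beta_k$. Altogether,
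\begin{equation}
|\GG Y|\le C\epsilon\Gamma S. \label{GY}
\end{equation}

The function $D$ is a quadratic form, and $D(\ket v\bra v)$ is the variance of $m$ in the state $v$. Therefore
\[
\GG D=-\sum_{k,l}T_{kl}(m_k-m_l)^2w_{kl}+\sum_v\gamma_v\left[\av{(m-m_{j_v})^2}_v-(\av m_v-m_{j_v})^2\right].
\]
By \Eqref{moments} and the symmetry of $w_{kl}$, the first two contributions combine to
\[
\sum_{k\ne l}w_{kl}\sum_j(f_{k-j}-f_{l-j})^2(m_k-m_j)(m_l-m_j).
\]
Use $(f_{k-j}-f_{l-j})^2\le f_{k-j}^2+f_{l-j}^2$. In the term with $f_{k-j}^2$, insert $|m_l-m_j|\le|m_k-m_j|+|m_k-m_l|$, and treat the other term symmetrically. \Eqref{slow} and the Cauchy--Schwarz inequality then bound the inner sum by $C\Gamma\sqrt\epsilon\,(m_k^2+m_l^2)$. Thus
\begin{equation}
\GG D\le C\sqrt\epsilon\,\Gamma S-\sum_v\gamma_v(\av m_v-m_{j_v})^2 . \label{GD}
\end{equation}

It remains to bound the jumps of $U$ from below. On projectors $D=\Tr mPmQ$. Adding $v$ changes it by $\av{m(Q-\ket v\bra v)m}_v-\av{mPm}_v$, and removing $v$ gives the same expression with $P$ and $Q$ exchanged. Hence $|\Delta_vD|\le\av{m^2}_v\le\eta\av m_v$. Since $\mu\ge m$, we obtain $|\Delta_vU|\ge(1-2\delta)\av m_v$.

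We have $\phi(y)\ge\phi(|y|)$. For $y\ge0$ the function $\phi$ is increasing and at least $y^2/2-y^3/6$. It follows that $\phi(\Delta_vU)\ge\frac12(1-5\delta)\av m_v^2$. Combine this with Eqs.~(\ref{GY}) and (\ref{GD}), and with the elementary inequality $\frac12y^2+\frac1\delta(y-y_0)^2\ge y_0^2/(2+\delta)$. The result is
\begin{equation}
\sum_v\gamma_v\phi(\Delta_vU)-\GG U\ge\frac{1-5\delta}{2+\delta}\sum_v\gamma_vm_{j_v}^2-C\sqrt\epsilon\,\Gamma S . \label{gain}
\end{equation}

By \Eqref{moments},
\[
\sum_v\gamma_vm_{j_v}^2=\sum_{k\ne l}w_{kl}\sum_j(m_jf_{k-j}-m_jf_{l-j})^2 .
\]
By \Eqref{slow}, the inner sum differs by at most $C\Gamma\sqrt\epsilon\,(m_k^2+m_l^2)$ from
\[
\sum_j(m_kf_{k-j}-m_lf_{l-j})^2=\bar\Gamma(m_k-m_l)^2+2T_{kl}m_km_l\ge\Gamma(m_k^2+m_l^2).
\]
Hence $\sum_v\gamma_vm_{j_v}^2\ge2(1-C\sqrt\epsilon)\Gamma S$. For small $\epsilon_0$, \Eqref{gain} now gives \Eqref{dis}.

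\emph{A maximum principle.} Choose
\begin{equation}
\frac1\epsilon=\frac{1+5\delta}{1-7\delta}\,\ell+\frac1{\epsilon_0}, \label{eps}
\end{equation}
so that $c_0=1-7\delta-(1+5\delta)\epsilon\ell$ is positive. On the compact set of projectors of all ranks, consider
\[
\mathcal M(t)=\max_P\left[(1-\delta)\Tr P\rho(t)-1+e^{-U(P)}\right].
\]
Let $P$ be a maximizer. Stationarity in a tangent direction $\Xi$, and comparison with the projector $P+s_v\ket v\bra v$, give
\[
(1-\delta)\Tr\rho\,\Xi=e^{-U}\dd U(\Xi),\qquad(1-\delta)s_v\av\rho_v\le e^{-U}\left[\Delta_vU-\phi(\Delta_vU)\right].
\]
Now $\Tr P\dot\rho=\Tr\rho\,(i[H,P]+\DD P)$, and both $i[H,P]$ and $\Theta$ are tangent. From Eqs.~(\ref{split}), (\ref{ham}) and (\ref{dis}) we get
\begin{equation}
(1-\delta)\Tr P\dot\rho\le e^{-U}\Big[\dd U(i[H,P])+\GG U-\sum_v\gamma_v\phi(\Delta_vU)\Big]\le-c_0e^{-U}\Gamma S . \label{max}
\end{equation}
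The function $\mathcal M$ is Lipschitz, and at almost every time its derivative equals the left side of \Eqref{max}. Therefore $\mathcal M$ does not increase.

To bound $\mathcal M(0)$, note that \Eqref{max} holds for every admissible $H$. For $H=0$ the initial state is stationary, so its maximizer has $S=0$ and is block diagonal. If $P_{00}=0$, then $\Tr P\rho(0)=0$ and $U\ge0$. Otherwise $U\ge\mu_0=h$, so $e^{-U}\le\delta$. In both cases $\mathcal M(0)\le0$. This proves \Eqref{invariant}.

Finally take $P=\ket L\bra L$. Then $(1-\delta)F\le1-e^{-\mu_L}\le\mu_L$, and \Eqref{profile} yields
\[
\frac1F\ge(1-\delta)\epsilon L-\frac h{\eta^2}.
\]
Inserting \Eqref{eps} and renaming $\delta$ gives \Eqref{R2}.

\subsection{Superposition states}

The superposition considered in \cite{KCT} is $(\ket s+\ket0)/\sqrt2$, where the spectator dot $s$ stays decoupled from the rest of the rail. The target is $(\ket s+\ket L)/\sqrt2$, and we measure success by the visibility $\mathcal V=2|\bra L\rho\ket s|$.

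The block $X=(1-\Pi_s)\rho\Pi_s$ obeys a closed equation in which every component is damped at a rate at least $\Gamma$. We use the standard method of exponential weights \cite{CT}, with position operator $\hat x=\sum_kk\Pi_k$. The anti-Hermitian part of $e^{\vartheta\hat x}He^{-\vartheta\hat x}$ has norm at most $2\Omega\sinh\vartheta$. Hence $\|e^{\vartheta\hat x}X\|_2$ cannot increase when $2\Omega\sinh\vartheta=\Gamma$, and every protocol satisfies
\begin{equation}
\mathcal V\le e^{-\vartheta L},\qquad\vartheta=\operatorname{arsinh}\frac\Gamma{2\Omega}. \label{vis}
\end{equation}

For local measurements this exponent is exact. Take constant couplings $\Omega$ on the dots $0,\dots,L$, so that $\mathcal V(t)=e^{-\Gamma t}|\bra Le^{-iHt}\ket0|$. The determinants $d_n$ of $\Gamma+iH$ on $n$ dots satisfy $d_{n+1}=\Gamma d_n+\Omega^2d_{n-1}$, with $d_0=1$ and $d_1=\Gamma$. By induction $d_n\le(\Omega e^\vartheta)^n$. Therefore
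\[
\int_0^\infty\mathcal V\,\dd t\ge\left|\bra L(\Gamma+iH)^{-1}\ket0\right|=\frac{\Omega^L}{d_{L+1}}\ge\frac{e^{-\vartheta(L+1)}}\Omega .
\]
Since $\mathcal V\le e^{-\Gamma t}$, half of this lower bound is accumulated within a time of order $L$. At some time we thus have $\mathcal V\ge c\,e^{-\vartheta L}/L$, with $c>0$ independent of $L$.

\subsection{Coupling to TLSs\label{tls}}

By section \ref{tlsmodel}, each configuration of the TLSs only shifts the blocks $H_{kk}$, which \Eqref{controls} leaves free. The fidelity is linear in the state, and the visibility is convex. The left inequality of \Eqref{R1}, as well as Eqs.~(\ref{R2}) and (\ref{vis}), therefore hold unchanged for arbitrary couplings $\chi_k$ and any initial state of the TLSs.

The waiting protocol of section \ref{pulses} gives $F\to1/(L+1)$ in each of the finitely many configurations. With both noise sources of \cite{KCT} present, the optimal population transfer thus still decays as $1/L$, while the visibility decays at least exponentially.

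\section{Discussion and Conclusion\label{conclusion}}

The quantity $1/\Fopt-1$ behaves like a resistance. Without TLSs, and with the number of levels unrestricted, it is at most $L/\max(1,\ell)$ by \Eqref{R3}. It is also at least a constant times this value, uniformly in $L$ and $\Omega$. This follows from \Eqref{R1} for $L$ up to a fixed multiple of $1+\ell$, and from \Eqref{R2} beyond. For weak noise the resistance per bond tends to the same value, $\pi\Gamma/8\Omega$, on short rails and on very long ones.

This value contains only the dephasing rate between neighboring dots. The saturation rate $\bar\Gamma$ does not enter it, because the best protocols never create coherence over more than one bond. CTAP maintains a superposition of the two ends of the rail and pays for its darkness with a larger dephasing loss. Its tolerance of pulse errors is a separate advantage, which our figure of merit does not measure.

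Two questions remain open. With exactly one level per dot, we have found the high-fidelity optimum and the power $1/L$, but for weak noise the prefactor of $1/L$ is only located between $1$ and about $\ell$. With many levels, we have not shown that \Eqref{collect} is exactly optimal in the crossover region $L\sim\ell$. Protocols that feed back the QPC signals, or that use energy relaxation to cool the electron, lie outside \Eqref{master} and are not constrained by these bounds.

\end{document}
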